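# Solving Unique End of Potential Line in generic groups via certificate compression, and applications

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the class UEOPL has a polynomial-query solver in the generic group model. The groups may carry a pairing, or a multilinear map of any constant degree, and may come with a random oracle. We require only that their prime order be public. Such a solver was recently found for a random oracle alone by Fleming et al. [FGG+26].

The proof rests on a compression lemma. If a long computation almost always certifies a vertex of a given potential, then either a short guess-and-check procedure also certifies one, or two conflicting vertices can be found. The lemma allows verifiers whose answers depend on which group elements have been seen before.

As an application, we give an oracle relative to which UEOPL = FP while the decisional bilinear Diffie–Hellman assumption holds. Hence no relativizing proof bases the hardness of UEOPL on DDH, pairings, public-key or identity-based encryption, oblivious transfer, or injective trapdoor functions.

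## 1 Introduction

The class UEOPL consists of total search problems that can be solved by following a line along which a potential increases, where evidence of a second line also counts as a solution [FGMS20]. It lies inside PPAD ∩ PLS. It contains unique sink orientations, P-matrix linear complementarity, and simple stochastic games. It is also central to the cryptographic study of Nash equilibria: as observed in [FGG+26], the earlier average-case hardness results for PPAD all establish hardness of UEOPL first.

Known constructions of hard instances use strong tools. Some use obfuscation [BPR15, HY17], and some use repeated squaring in groups of unknown order [CHK+19b, EFKP20]. Others apply proof systems to hard computations [CHK+19a]; these can be built from pairings [KPY20] or DDH [KLV23], but they need a separate complexity assumption or work with the code of the computation. This leaves a basic question: can the hardness of UEOPL be derived from standard public-key cryptography in a black-box way?

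Two negative results are known. Rosen, Segev and Shahaf [RSS21] showed that injective trapdoor functions cannot yield hard instances of Sink-of-Verifiable-Line (SVL), where the line is promised to be unique. Their method is limited to instances with few solutions. The later constructions use *relaxed* SVL [CHK+19a], where there may be exponentially many conflicting vertices that are merely hard to find. Fleming et al. [FGG+26] handled this setting for a random oracle by giving a polynomial-query solver for UEOPL. A random oracle does not provide public-key cryptography [IR89], so their theorem leaves the question open.

### 1.1 Our results

We answer the question negatively for assumptions that hold in generic groups of known prime order. The model is defined in Section 2.3, and TQBF is the usual PSPACE-complete language.

**Theorem 1.1.** *Fix $\kappa\ge1$. Let $\mathcal G$ be a generic $\kappa$-linear group oracle and $\mathcal R$ a random oracle. There is a deterministic polynomial-space algorithm with the following property. On every UniqueEOPL instance of size $s$, whose circuits may have gates for $\mathcal G$, $\mathcal R$ and TQBF, it makes $\mathrm{poly}(s)$ queries to $\mathcal G$ and $\mathcal R$. It finds a solution with probability at least $1-2^{1-2s}$ over $\mathcal G$ and $\mathcal R$.*

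The failure probability allows a union bound over all instances. This includes instances that contain group elements whose logarithms the solver does not know.

**Technique.** The labeling of a generic group is essentially a random function, but a theorem about random oracles does not apply to it directly. Group operations invert the labeling. Moreover, a solver cannot ask for the logarithm of an element that appears in the instance.

We therefore work in a *labelled model*, where a random function can be evaluated anywhere but inverted only on values already seen. Our compression lemma (Lemma 3.4) holds in this model. It runs a long computation on the input and on a slightly resampled copy. If this rarely produces two different vertices, then the certificates that the computation outputs nearly partition the input space. One of them can then be found by guessing and checking.

The lemma lets us double the distance that can be travelled cheaply along the line, and an amortized analysis repeats the doubling. Finally, we identify group elements with formal polynomials. Every departure of the real group from the formal one reveals a new relation or a new generator, and there are few such departures.

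**Applications.** Theorem 1.1 gives a worst-case collapse in a world with strong cryptography.

**Theorem 1.2.** *Let $\kappa=2$ and $O=(\mathcal G,\mathcal R,\mathrm{TQBF})$. With probability $1$, we have $\mathrm{UEOPL}^O=\mathrm{FP}^O$, and the decisional bilinear Diffie–Hellman (DBDH) assumption holds relative to $O$ against uniform adversaries running in time $2^{\lambda/10}$.*

**Corollary 1.3.** *No relativizing proof, and hence no uniform fully black-box reduction, derives even worst-case hardness of UEOPL from DDH, DBDH, collision-resistant hashing, public-key encryption, injective or lossy trapdoor functions, oblivious transfer, or identity-based encryption.*

The same barrier applies to relaxed SVL (Section 5.2).

### 1.2 Related work

The closest work is [FGG+26], which also proves that PPAD and PPAD ∩ PLS are hard in the random oracle model. Hardness of PLS in that model was shown in [BG20]. The random oracle collapse of UEOPL is due to [FGG+26]. Our proof does not use their theorem, but we claim no novelty for the special case of Section 3 that has no lookups. To our knowledge, the results for groups are new.

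Attacks on verifiable delay functions in the random oracle model also exploit uniqueness by running an algorithm on modified oracles [MSW20, GRY25]. Rotem, Segev and Shahaf [RoSS20] showed that generic-group delay functions require hidden order.

Our guess-and-check step follows the intersecting-certificates argument of [BI87] and the sampling of consistent oracles from [IR89]. It operates on a family of checks that may abort and that cover most inputs about once. This is a query analogue of the zero-communication protocols behind the relaxed partition bound [KLL+12]. Related families were turned into shallow decision trees in [Smy02, HJR16]. The use of formal polynomials goes back to Shoup [Sho97].

## 2 Preliminaries

### 2.1 A fact about product distributions

**Fact 2.1.** *Let $H$ be drawn from a finite product distribution. Obtain $H'$ by resampling each coordinate independently with probability $\theta$. Then every event $E$ of probability $g$ satisfies $\Pr[H\in E,\ H'\notin E]\ge\theta g(1-g)$.*

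Indeed, write $1_E=\sum_S u_S$ in the Efron–Stein decomposition [OD14, Chapter 8]. The left side equals $\sum_S(1-(1-\theta)^{|S|})\|u_S\|_2^2$, which is at least $\theta\,\mathrm{Var}(1_E)$.

### 2.2 Unique End of Potential Line

**Definition 2.2** ([FGMS20]). An instance of UniqueEOPL consists of circuits $S,P:\{0,1\}^m\to\{0,1\}^m$ and $V:\{0,1\}^m\to\{0,\dots,2^n-1\}$ with $P(0^m)=0^m\ne S(0^m)$ and $V(0^m)=0$. A solution is one of the following.

- **(U1)** A point $x$ with $P(S(x))\ne x$.
- **(UV1)** A point $x\ne S(x)$ with $P(S(x))=x$ and $V(S(x))\le V(x)$.
- **(UV2)** A point $x\ne0^m$ with $S(P(x))\ne x$.
- **(UV3)** Distinct points $x\ne S(x)$ and $y\ne S(y)$ with $V(x)=V(y)$ or $V(x)<V(y)<V(S(x))$.

UEOPL is the class of problems that reduce to UniqueEOPL in polynomial time. If the conditions on $0^m$ fail, we regard $0^m$ as a solution. The size $s$ of an instance is its description length. It bounds $n$, the number of gates, and the length of every oracle query.

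### 2.3 Generic groups

For $\lambda\ge\kappa$, let $p_\lambda$ be the least prime above $2^\lambda$, so that $\kappa p_\lambda\le2^{2\lambda+1}$. Independently for each $\lambda$, choose a uniformly random injection
$$\sigma_\lambda:\{1,\dots,\kappa\}\times\mathbb F_{p_\lambda}\to\{0,1\}^{4\lambda}.$$
Write $[a]_i=\sigma_\lambda(i,a)$. We call $i$ the *degree* and $a$ the *logarithm* of this element. The oracle $\mathcal G$ provides the following operations within each $\lambda$:
$$\mathsf{gen}(1^\lambda)=[1]_1,\qquad \mathsf{deg}([a]_i)=i,\qquad \mathsf{add}([a]_i,[b]_i)=[a+b]_i,$$
$$\mathsf{mul}([a]_i,[b]_j)=[ab]_{i+j}\quad\text{if } i+j\le\kappa.$$
It returns $\bot$ on all other arguments. The case $\kappa=1$ is Shoup's model, and $\kappa=2$ is the generic bilinear group model. The oracle $\mathcal R:\{0,1\}^*\to\{0,1\}$ is uniform and independent of $\mathcal G$.

## 3 The labelled model and line problems

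### 3.1 The labelled model

A *labelled model* has a finite set of *names* and an input $H$ that gives each name an independent random value. A *plain* name has an arbitrary finite distribution. A *tagged* name has a value that is uniform in a set of at least $L$ *labels*. Different names may share the same set of labels.

A *view* $\rho$ consists of a partial assignment of values to names and a set of *rejected* labels. Its size $|\rho|$ is the number of assigned names plus the number of rejected labels. It is *clean* if the assigned labels are distinct and none of them is rejected. Two kinds of query extend the current view.

- **Evaluate** $x$. Return $H(x)$ and add this pair to the assignment.
- **Look up** $\ell$. If the assignment gives $\ell$ to a tagged name, return the first such name. Otherwise return $\bot$ and reject $\ell$.

A *strategy* makes queries adaptively, and is deterministic unless stated otherwise. When it starts from $\rho$, the input is conditioned only on the assignment of $\rho$, so it still has a product distribution.

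A *procedure* is a decision tree with both kinds of query. The *record* of a path in this tree is a view. It consists of the name–value pairs from evaluations and successful lookups, and the labels of failed lookups. One view *contains* another if it includes both its assignment and its rejected labels.

**Fact 3.1.**

1. *Starting from a clean view $\rho$, a strategy with $q$ queries ends in an unclean view with probability at most $q(|\rho|+q)/L$.*
2. *A clean view contains the record of at most one path of each procedure.*

For the first item, cleanliness is lost only when a new evaluation hits an assigned or rejected label. For the second, a procedure started from a clean view follows any path whose record the view contains.

### 3.2 Line problems

An *$(n,d)$-line problem*, with $n,d\ge1$, has a finite set of vertices with *levels* in $\{0,\dots,2^n\}$. Each vertex $v$ has a procedure $\mathsf{Ver}_v$ that accepts or rejects, and that always rejects at level $2^n$. Each vertex below level $2^n$ also has a procedure $\mathsf{Succ}_v$ that outputs a vertex of the next level. All procedures have depth at most $d$.

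A *certificate* for $v$ is an accepting path of $\mathsf{Ver}_v$. A view *certifies* $v$ if it contains the record of such a path. A view is *solved* if it is clean and one of the following holds.

- **Fork.** It certifies two distinct vertices of the same level.
- **Dead end.** It certifies a vertex $v$, and contains the records of a path of $\mathsf{Succ}_v$ with output $u$ and of a rejecting path of $\mathsf{Ver}_u$.

For a UniqueEOPL instance, take as vertices the pairs $(x,t)$, at level $t$. The verifier accepts if $S(x)\ne x$ and $V(x)\le t<V(S(x))$. The successor is $(x,t+1)$ if $t+1<V(S(x))$, and $(S(x),t+1)$ otherwise. The following lemma is proved in Appendix A.

**Lemma 3.2.** *A fork, a dead end, or the rejection of $(0^m,0)$ yields a solution of the UniqueEOPL instance.*

Our main technical result is the following.

**Theorem 3.3.** *There is $Q=Q(n,d)=O(nd^4)$ with the following property. Let $\rho_0$ be a clean view that certifies a vertex of level $0$ in an $(n,d)$-line problem. If $L\ge1200\,d\,(|\rho_0|+Q+1)^2$, then some strategy with at most $Q$ queries leads from $\rho_0$ to a solved view with probability at least $3/4$.*

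### 3.3 Compression lemma

Throughout, let $\eta=1/(300d)$.

**Lemma 3.4** (Compression lemma). *Let $\rho$ be a clean view. Suppose that $M\ge\max(|\rho|,T,2d^2)$ and $L\ge1200dM^2$. Let $B$ be a strategy from $\rho$ with at most $T$ queries. Suppose that, with probability at least $1-\eta$, it ends in a clean view certifying a vertex of level $t$. Then at least one of the following exists.*

- **(a)** *A strategy from $\rho$ with at most $3d^2$ queries that ends in a clean view certifying a vertex of level $t$ with probability at least $1/2$.*
- **(b)** *A strategy from $\rho$ with at most $2T+2d$ queries that ends in a solved view with probability at least $\eta$.*

Neither the cost in (a) nor the probability in (b) depends on $T$. This is what allows the lemma to be iterated. We prove it in Section 4.

### 3.4 Line problems have short solvers

*Proof of Theorem 3.3.* Set
$$b=6d^2,\qquad T=\frac{2(n+2)b}{\eta},\qquad K_j=\Big(1+\frac1n\Big)^j\,\frac{4T}{\eta},\qquad Q=\lceil 8(b+eK_0)\rceil .$$
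Then $Q=O(nd^4)$. Let $M=|\rho_0|+Q+1$. Call a view *final* if it is solved, unclean, or of size at least $M$. In this proof, every strategy stops on reaching a final view. For a strategy $\pi$, let $W(\pi)$ be its expected number of queries and $F(\pi)$ its probability of reaching a final view.

We claim the following for $0\le j\le n$. *Let $\rho$ be a non-final view that certifies a vertex of level $t$. Then there is a strategy $\pi$ from $\rho$ that always ends in a final view or in a view certifying a vertex of level $t+2^j$, and that satisfies*
$$W(\pi)\le b+K_jF(\pi).\tag{1}$$

For $j=0$, run $\mathsf{Succ}$ on the certified vertex and $\mathsf{Ver}$ on its output. This costs at most $2d\le b$ queries. If the verifier rejects, the view is final.

For $j\ge1$, we use induction on $j$ and, for fixed $j$, downward induction on $|\rho|$. Let $\pi_2$ run the strategy for $j-1$ from level $t$. If the resulting view is not final, it then runs the strategy for $j-1$ from level $t+2^{j-1}$. Adding the two instances of (1) gives
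$$W(\pi_2)\le2b+K_{j-1}F(\pi_2).$$

*Case 1: $W(\pi_2)\ge(n+2)b$.* Then $b\le(W(\pi_2)-2b)/n$, and so
$$W(\pi_2)-b\le\Big(1+\frac1n\Big)\big(W(\pi_2)-2b\big)\le K_jF(\pi_2).$$
Thus $\pi_2$ satisfies (1).

*Case 2: $W(\pi_2)<(n+2)b$.* Say that a strategy *fails* if it ends in a non-final view that certifies no vertex of level $t+2^j$. We look for a strategy $\alpha$ with at most $q$ queries and failure probability $f<1$ such that
$$q+fb\le b+K_0F(\alpha).\tag{2}$$

Let $B$ be $\pi_2$ cut off after $T$ queries. By Markov's inequality, the cutoff takes effect with probability at most $\eta/2$. If $F(B)\ge\eta/2$, then $T\le K_0F(B)$, and we take $\alpha=B$.

Otherwise, with probability at least $1-\eta$, the strategy $B$ ends in a clean view certifying a vertex of level $t+2^j$. Lemma 3.4 then applies.

- In alternative (a), we obtain $\alpha$ with $q\le b/2$ and $f\le1/2$.
- In alternative (b), we obtain $\alpha$ with $F(\alpha)\ge\eta$ and $q\le4T\le K_0F(\alpha)$.

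In each case (2) holds and $f<1$.

Every view in which $\alpha$ fails is strictly larger than $\rho$. Otherwise all answers along that run were determined by $\rho$, and we would have $f=1$. Let $\pi$ run $\alpha$ and, on failure, continue with the strategy given by the downward induction. By (2),
$$W(\pi)\le q+fb+K_j\big(F(\pi)-F(\alpha)\big)\le b+K_jF(\pi).$$
This proves the claim.

If $\rho_0$ is already solved, there is nothing to prove. Otherwise apply the claim with $j=n$ and $t=0$. No vertex of level $2^n$ can be certified, so $\pi$ always reaches a final view, and $W(\pi)\le b+eK_0\le Q/8$.

Stop $\pi$ after $Q$ queries. It is unfinished with probability at most $1/8$. Its view never reaches size $M$, and by Fact 3.1 it becomes unclean with probability at most $1/1200$. Hence it ends in a solved view with probability at least $3/4$. ∎

## 4 The compressed strategy

Fix $\rho$, $B$ and $t$ as in Lemma 3.4. Let $\mu$ be the product distribution on the names that $\rho$ leaves unassigned. If $B$ ends on input $H$ in a clean view certifying a vertex of level $t$, let $B(H)$ be a certificate for such a vertex contained in that view, chosen by a fixed rule. Otherwise let $B(H)=\bot$.

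For each possible output $C$, let $D_C$ be the set of names assigned by $C$ but not by $\rho$, so that $|D_C|\le d$. Let $[C]$ be the set of inputs that agree with $C$ on $D_C$. We put $D_\bot=\emptyset$, so $[\bot]$ is the whole space. The event $B(H)=C$ is contained in $[C]$. Define
$$g_C=\Pr\big[B(H)=C\mid H\in[C]\big],\qquad \beta=\sum_C\mu([C])\,g_C(1-g_C),$$
where the sum includes $\bot$. Thus $\beta$ is the probability that the output of $B$ changes when everything outside its certificate is resampled. We show that a large $\beta$ gives alternative (b), and a small $\beta$ gives alternative (a).

### 4.1 The resampling experiment

> **Strategy 1.** Let $\theta=1/(d+1)$.
>
> 1. Put each name not assigned by $\rho$ into a set $J$ independently with probability $\theta$. Let $H'$ agree with the real input $H$ outside $J$, and give it fresh private values on $J$.
> 2. Simulate $B$ on $H$ and on $H'$, obtaining $C$ and $C'$. Make real evaluations whenever a value of $H$ is needed. Answer the lookups of each simulation from that simulation's own view.
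> 3. If neither output is $\bot$, make a real lookup of every label rejected in $C$ or $C'$.

**Claim 4.1.** *Strategy 1 makes at most $2T+2d$ queries. It ends in a solved view with probability at least $\dfrac{\beta-\eta}{e(d+1)}-2\eta$.*

*Proof.* The query bound is immediate. Let $E$ be the event that $C'\ne\bot$, $D_{C'}\cap J=\emptyset$ and $C\ne C'$.

Fix a certificate $C_0$, and condition on $D_{C_0}\cap J=\emptyset$ and $H'\in[C_0]$. On the remaining names, $(H',H)$ is a $\theta$-resampled pair. Fact 2.1 therefore gives
$$\Pr[E\text{ and }C'=C_0]\ge(1-\theta)^d\,\mu([C_0])\;\theta\,g_{C_0}(1-g_{C_0}).$$
We have $(1-\theta)^d\ge1/e$, and the term of $\bot$ in $\beta$ is at most $\eta$. Summing over $C_0$ gives
$$\Pr[E]\ge\frac{\beta-\eta}{e(d+1)}.$$

Next we check that the two simulations are compatible. Fix $J$, and regard the private copy of each name in $J$ as a separate name. Both simulations then take place in one labelled model.

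Suppose that their views are clean but their union is not. Then one simulation evaluates a name that the other does not, and obtains a label that is assigned or rejected in the other's view. To bound this event, run the other simulation first. Its view has size at most $2M$. Each of the at most $M$ new evaluations then hits this view with probability at most $2M/L$. Summing over the two orders bounds the probability by $4M^2/L\le\eta$.

Also $\Pr[C=\bot]\le\eta$. Suppose that $E$ occurs and neither exception does. Since $D_{C'}\cap J=\emptyset$, the real view contains the assignments of both certificates. The union of the simulated views is clean, so all lookups in step 3 fail. The resulting view is therefore clean and contains the records of both $C$ and $C'$. By Fact 3.1, these distinct certificates belong to distinct vertices, so we have a fork. ∎

### 4.2 Description and analysis of the short strategy

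> **Strategy 2.** Let $\tau$ denote the current assignment.
>
> 1. Repeat $2d$ times: sample an input $H^*$ from $\mu$ conditioned on $\tau$, compute the guess $C^*=B(H^*)$ privately, and evaluate the names in $D_{C^*}$.
> 2. Search for a guess other than $\bot$ whose assignment agrees with $\tau$ and whose rejected labels do not occur in $\tau$. If there is one, look up its rejected labels. Otherwise abort.

**Claim 4.2.** *Strategy 2 makes at most $3d^2$ queries. With probability at least $1-8\beta-2\eta$, it ends in a clean view certifying a vertex of level $t$.*

*Proof.* There are at most $2d^2+d$ queries. Let $C=B(H)$ be the output on the real input, which the strategy does not compute. Call a round *bad* if $C^*\ne C$ and the sets $D_C$ and $D_{C^*}$ share no name outside the domain of $\tau$, where $\tau$ is the assignment at the start of the round.

**A round is bad with probability at most $4\beta$.** Fix the private coins of the earlier rounds and condition on $\tau$. The real input then has the product distribution $\mu_\tau$, and $C$ and $C^*$ are independent and identically distributed. Define $\beta_\tau$ as $\beta$, with $\mu_\tau$ in place of $\mu$.

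Let $Y\sim\mu_\tau$ be independent of both. Write $Y\leftarrow C$ for $Y$ overwritten by $C$ on $D_C$. Given $C$, the input $Y\leftarrow C$ has distribution $\mu_\tau$ conditioned on $[C]$. The real input has the same distribution further conditioned on $B=C$. This has two consequences:

- $\Pr[B(Y\leftarrow C)\ne C]=\beta_\tau$.
- The distribution of $Y\leftarrow C$ is within statistical distance $\beta_\tau$ of $\mu_\tau$.

The input $Y\leftarrow C$ is independent of $C^*$. Applying the second statement to $C$ and the first to $C^*$, we obtain
$$\Pr\big[B\big((Y\leftarrow C)\leftarrow C^*\big)\ne C^*\big]\le2\beta_\tau .$$
The same holds with $C$ and $C^*$ exchanged. In a bad round the two orders of overwriting give the same input, on which $B$ cannot output both $C$ and $C^*$. So, given $\tau$, the round is bad with probability at most $4\beta_\tau$.

With the earlier coins fixed, the possible values of $\tau$ partition the input space. Concavity of $g\mapsto g(1-g)$, applied inside each set $[C]$, gives $\mathbb E\,\beta_\tau\le\beta$.

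**Some guess is correct.** Consider a round that is not bad and has $C^*\ne C$. It evaluates a new name of $D_C$, and there are at most $d$ such rounds. If no guess equals $C$, then at least $d$ of the $2d$ rounds are bad. By Markov's inequality, this has probability at most $8\beta$. Hence some guess equals $C\ne\bot$ with probability at least $1-8\beta-\eta$.

**The rejected labels are respected.** For the analysis, run $B$ on $H$ first and perform step 1 afterwards. At most $2d^2\le M$ further names are evaluated. Each hits an earlier assigned or rejected label with probability at most $3M/L$. So, except with probability $3M^2/L\le\eta$, adding these evaluations to a clean view of $B$ leaves it clean.

In that case the real view is clean, and the labels rejected in $C$ do not occur in $\tau$. Step 2 then finds a suitable guess, and its lookups complete a certificate in a clean view. ∎

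### 4.3 Proof of the compression lemma

*Proof of Lemma 3.4.* The private coins of either strategy can be fixed without decreasing its success probability. If alternative (b) fails, then Claim 4.1 gives
$$\beta\le3e(d+1)\eta+\eta\le18d\eta .$$
By Claim 4.2, Strategy 2 then fails with probability at most $146d\eta<1/2$. This is alternative (a). ∎

## 5 Applications

### 5.1 Solving UEOPL in generic groups

We now prove Theorem 1.1. Take $n=s$, and set
$$d=9s,\quad Q=Q(s,d),\quad k=2s,\quad \Delta=s(k+2)^\kappa,\quad r=4(\Delta+k),\quad N=s+r(d+Q).$$
Let $\lambda_0\ge\kappa$ be the least integer with $2^{\lambda_0}\ge1200d(N+1)^2$. Since $2^{\lambda_0}=\mathrm{poly}(s)$, the solver can begin by tabulating all groups with $\lambda<\lambda_0$. Gates for those groups, and gates for TQBF, need no further queries. Below, $\lambda$ ranges over $\lambda_0\le\lambda\le s$.

**The ledger.** For each $\lambda$, the solver keeps a list of group elements called *generators*, initially just $[1]_1$. It gives each generator a formal variable, weighted by the degree of that element. Let $\mathcal P_\lambda$ be the polynomial ring over $\mathbb F_{p_\lambda}$ in these variables. Let $\varphi:\mathcal P_\lambda\to\mathbb F_{p_\lambda}$ substitute the logarithms of the generators, which the solver need not know.

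Let $f$ be homogeneous of weighted degree $i$, where $1\le i\le\kappa$. The solver can compute $[\varphi(f)]_i$ from the generators, using $\mathsf{mul}$ for the monomials and repeated doubling for the coefficients. There will be at most $k+1$ variables, and so at most $(k+2)^\kappa$ relevant monomials. The computation therefore takes $\mathrm{poly}(s)$ queries. Its intermediate results are discarded.

The solver's *ledger* holds:

- pairs $(f,[\varphi(f)]_i)$, including one pair for each generator;
- strings found to be outside the image of $\sigma_\lambda$;
- answers of $\mathcal R$.

Let $I_\lambda$ be the ideal generated by the differences $f-f'$ of ledger polynomials that have the same label. It is homogeneous and contained in $\ker\varphi$.

**The model of a phase.** The solver works in at most $r$ phases. At the start of each phase it defines a labelled model.

- The tagged names are the elements of the homogeneous components of $\mathcal P_\lambda/I_\lambda$ of degrees $1,\dots,\kappa$. Their label set is $\{0,1\}^{4\lambda}$.
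- The plain names are the possible queries to $\mathcal R$. Their values are uniform bits.

The ledger is a view in this model, with the invalid strings as rejected labels. It is well defined because $I_\lambda\subseteq\ker\varphi$. It is clean by the definition of $I_\lambda$.

Each oracle gate becomes a procedure with at most three queries. For example, $\mathsf{mul}$ looks up its two arguments. If both lookups succeed and the operation is defined on the resulting names, it evaluates their product; otherwise it returns $\bot$. The gate $\mathsf{add}$ is similar, $\mathsf{deg}$ is one lookup, and $\mathsf{gen}$ and $\mathcal R$ are one evaluation each.

The instance thus defines an $(s,d)$-line problem as in Section 3.2. Every item in the ledger is true of the real oracles. So any path whose record is contained in the ledger describes a real execution of the circuits. By Lemma 3.2, a solved ledger yields a real solution.

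**Running a phase.** The solver first runs the verifier on $(0^m,0)$, and is done if it rejects. It then follows a strategy with at most $Q$ queries that maximizes the probability of reaching a solved view *in the model*. Queries already answered by the ledger cost nothing, and plain names are evaluated by $\mathcal R$. The remaining queries are carried out as follows.

- To evaluate a new tagged name, compute the real label of a representative and add the pair to the ledger. If this label was already there, we have a **new relation**, and the phase ends.
- To look up a new string, call $\mathsf{deg}$. If the answer is $\bot$, reject the string. Otherwise the string is a **new generator**: give it a variable, add it to the ledger, and end the phase.

The solver gives up at the $k$-th new generator or after $r$ phases. The ledger always has size at most $N$. It has size at most $N-Q$ when the optimal strategy starts, so Theorem 3.3 applies with $L=2^{4\lambda_0}$.

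**Claim 5.1.** *Given any history, a phase ends with a solution, a new relation or a new generator with probability at least $3/4$. Given any history, a lookup finds a new generator with probability at most $2^{2-2\lambda_0}$.*

*Proof.* Condition on the history of the ledger and on the logarithms of the generators. The solver's decisions depend only on this history. The conditioning therefore says exactly that $\sigma_\lambda$ takes the recorded values and that its image avoids the rejected strings. Subject to these constraints, $\sigma_\lambda$ is a uniform injection.

In particular, a string that is not in the ledger is valid with probability at most
$$\frac{2^{2\lambda+1}}{2^{4\lambda}-N}\le2^{2-2\lambda}.$$
This proves the second statement.

For the first statement, let $w(\rho,q)$ be the optimal probability in the model of reaching a solved view from $\rho$ within $q$ queries. It is $0$ if $\rho$ is unclean. We show by induction on $q$ that, under any conditioning of the above kind, the real phase has one of the three outcomes with probability at least $w(\rho,q)$. This is clear if $\rho$ is solved or $q=0$. Otherwise consider the next query.

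- A query answered by the ledger, or an evaluation of a plain name, behaves as in the model.
- A lookup of a new string either finds a new generator or behaves as in the model.
- For a new tagged name, its real value may coincide with that of a recorded name, which gives a new relation. If it does not, its label is uniform among the strings not in the ledger. This is the distribution of the model conditioned on staying clean. The conditioning removes only outcomes with $w=0$, so it cannot lower the average of $w$.

This completes the induction. The initial verification either produces one of the three outcomes or certifies a vertex of level $0$. In the latter case $w(\rho,Q)\ge3/4$ by Theorem 3.3. ∎

*Proof of Theorem 1.1.* There are at most $N$ lookups. By Claim 5.1, the probability of finding $k$ new generators is at most
$$\big(N2^{2-2\lambda_0}\big)^k\le2^{-k}=2^{-2s}.$$

Consider the total dimension of the components of the ideals $I_\lambda$ in degrees $1,\dots,\kappa$. It never decreases, it increases with every new relation, and it is at most $\Delta$. Hence there are at most $\Delta$ new relations.

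If the solver completes $r$ phases without a solution, then at least $r-\Delta-k=3r/4$ phases have none of the three outcomes. By Claim 5.1, this has probability at most
$$2^r\,4^{-3r/4}=2^{-r/2}\le2^{-2s}.$$
The total failure probability is thus at most $2^{1-2s}$.

The number of queries is polynomial. Names and labels have polynomial length, and the components of $I_\lambda$ have polynomial dimension. Whether a view is solved can be decided in polynomial space by exhaustive search. Therefore $w$, and an optimal next query, can be computed in polynomial space by a depth-first search of depth $Q$. ∎

The public order is what lets the solver reach every name with few operations. If the order is hidden, no short computation is known for an element such as $x^{2^t}$. This is the source of hardness in [CHK+19b, EFKP20].

### 5.2 Black-box separations

The DBDH problem is to distinguish $([a]_1,[b]_1,[c]_1,[abc]_2)$ from $([a]_1,[b]_1,[c]_1,[z]_2)$, where $a,b,c,z$ are uniform. We use the generic bound of Boneh, Boyen and Goh [BBG05]: a computationally unbounded algorithm with $q$ group queries has advantage $O(q^2/p_\lambda)$, averaged over the labeling. Allowing queries on strings that it has not received adds $O(q2^{-2\lambda})$.

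*Proof of Theorem 1.2.* There are $2^s$ descriptions of length $s$. By Theorem 1.1, the solver fails on at least one of them with probability at most $2^{1-s}$. By the Borel–Cantelli lemma, with probability $1$ it fails on only finitely many instances. These can be handled by exhaustive search. With TQBF performing the polynomial-space computations, the solver runs in polynomial time. Hence $\mathrm{UEOPL}^O=\mathrm{FP}^O$.

For security, fix a machine running in time $2^{\lambda/10}$. Let $\delta(O)$ be the correlation between its answer and the hidden bit of the DBDH challenge. We use the squaring trick of [BrG11]. Run the machine on the challenge and on an independent, self-generated challenge, and output the XOR of the two answers and the second hidden bit. This algorithm has correlation $\delta(O)^2$.

The other groups, $\mathcal R$ and TQBF are independent of $\sigma_\lambda$. The generic bound therefore gives $\mathbb E\,\delta(O)^2=O(2^{-4\lambda/5})$, and so
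$$\Pr\big[\,|\delta(O)|\ge2^{-\lambda/10}\big]=O(2^{-3\lambda/5}).$$
These probabilities are summable, and there are countably many machines. With probability $1$, every such machine has advantage at most $2^{-\lambda/10}$ for all large $\lambda$. ∎

*Proof of Corollary 1.3.* DBDH implies DDH in the group of degree $2$. DDH yields ElGamal encryption and discrete-logarithm hashing. It also yields oblivious transfer [NP01], and lossy and injective trapdoor functions [PW08]. DBDH yields identity-based encryption [Wat05]. These constructions and their security proofs relativize. All the listed primitives therefore exist relative to the oracle of Theorem 1.2, where UEOPL = FP. ∎

A relaxed SVL instance [CHK+19a] consists of a successor circuit, a start vertex, a length, and a verifier for pairs $(x,i)$. The verifier is promised to accept the true $i$-th vertex for every $i$ up to the length. A solution is the last vertex, or an accepted pair that is off the true line.

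Such an instance is a line problem, so Section 5.1 applies to it. A dead end is a solution. In a fork, at least one of the two pairs is a solution. Choosing one at random solves the instance with probability at least $1/2$, so the same barrier holds for relaxed SVL.

## 6 Conclusions and open problems

Generic groups of known prime order do not make UEOPL hard, even with a constant-degree multilinear map and a random oracle. A construction from DDH or pairings must therefore use non-relativizing techniques or an additional source of hardness, as those of [KPY20, KLV23] do. Our solver is efficient only in its queries and its space, and it gives no polynomial-time algorithm in the plain model.

Two extensions remain open. Our model does not cover trapdoor permutations on a full domain, where inverse queries succeed on strings that have never been seen. It is also open whether the collapse persists when a fork requires polynomially many vertices at one level. The resampling experiment produces only two.

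## Appendix A. From forks and dead ends to solutions

*Proof of Lemma 3.2.* We may assume that the conditions on $0^m$ hold. Note that any point $y\ne S(y)$ with $V(S(y))\le V(y)$ is a solution of type (U1) or (UV1).

If $(0^m,0)$ is rejected, then $V(S(0^m))=0$, and this observation applies to $0^m$.

Suppose that $(x,t)$ and $(y,t)$ form a fork, with $V(x)\le V(y)$. Neither point is fixed by $S$, and $V(y)\le t<V(S(x))$. So $x,y$ is a solution of type (UV3).

Suppose that $(x,t)$ is a dead end. If $t+1<V(S(x))$, its successor would be accepted. Hence $y=S(x)$ satisfies $V(y)=t+1$, and $(y,t+1)$ is rejected. There are two cases.

- If $S(y)\ne y$, then $V(S(y))\le V(y)$, and the observation applies to $y$.
- If $S(y)=y$, then either $P(y)\ne x$ or $P(S(y))=x\ne y$. So $x$ or $y$ is a solution of type (U1). ∎
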